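\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}
\newtheorem{tho}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tom}{\tilde\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Strong solutions to planar miscible displacement]{On the global existence of strong solutions to planar miscible displacement with concentration dependent viscosity and velocity dependent dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miscible displacement in a porous medium is modelled by Darcy's law, with a viscosity depending on the concentration, and by a transport equation whose dispersion tensor grows linearly with the velocity. For large data in the two dimensional periodic setting we construct a unique global solution with H\"older continuous velocity and concentration gradient. For displacement driven by a mean flow the viscosity ratio is arbitrary. With arbitrary distributed wells and buoyancy it has to be less than nine. The latter result also covers rectangular reservoirs with impermeable walls and no buoyancy.
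\end{abstract}

\maketitle

\section{Introduction}

This paper addresses the question whether Peaceman's model of miscible displacement has regular solutions for all times and for data of any size. The unknowns are the Darcy velocity $\uu$, the pressure $p$ and the concentration $c\in[0,1]$ of the invading fluid. They satisfy
\begin{equation}\label{problem}
\begin{split}
\Div\uu&=q^+-q^-,\\
\uu&=-\frac{\kappa}{\mu(c)}\big(\nabla p-\g(c)\big),\\
\phi\,\partial_tc+\uu\cdot\nabla c-\Div\big(\D(x,\uu)\nabla c\big)&=(\hat c-c)\,q^+
\end{split}
\end{equation}
in $\Omega\times(0,T)$, where $\Omega\subset\R^2$, together with $c(\cdot,0)=c_0$. Here $\phi$ is the porosity, $\kappa$ the permeability, $\mu$ the viscosity of the mixture, $\g$ the buoyancy force and $\D$ the diffusion--dispersion tensor. The functions $q^+$ and $q^-$ describe injection and production wells, and $\hat c$ is the injected concentration.

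System \eqref{problem} is a standard model of oil recovery and of solute transport in groundwater, see \cite{Bear,Pea}. Its two nonlinearities feed each other. A rough concentration may produce an unbounded velocity, and an unbounded velocity destroys the uniform parabolicity from which the continuity of the concentration would follow.

\subsection{Constitutive relations and boundary conditions}
We take $\Omega=(0,l_1)\times(0,l_2)$ and require all data, as well as $c$, $\uu$ and $\nabla p$, to be $\Omega$-periodic. The mean velocity is prescribed,
\begin{equation}\label{mean}
\fint_\Omega\uu(x,t)\,dx=\U(t).
\end{equation}
Impermeable walls are treated in Corollary~\ref{cor}.

The functions $\phi(x)$, $\kappa(x)$ and $\mu:[0,1]\to\R$ are positive and Lipschitz continuous, and $\g:[0,1]\to\R^2$ is Lipschitz continuous. The viscosity ratio is
\[
\M:=\frac{\max\mu}{\min\mu}.
\]
The tensor $\D(x,\xi)$ is symmetric and locally Lipschitz continuous, and for some $K_1,K_2>0$ and all $x,\xi,\mathbf a\in\R^2$,
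\begin{equation}\label{HD}
K_1(1+|\xi|)|\mathbf a|^2\le\D(x,\xi)\mathbf a\cdot\mathbf a\le K_2(1+|\xi|)|\mathbf a|^2 .
\end{equation}
The main example is the Bear--Scheidegger tensor
\begin{equation}\label{model}
\D(x,\xi)=\phi(x)\Big((d_m+d_t|\xi|)\,\mathbf I+(d_l-d_t)\frac{\xi\otimes\xi}{|\xi|}\Big),\qquad d_m,d_l,d_t>0 .
\end{equation}
Finally, $q^\pm$, $\hat c$ and $\U$ are Lipschitz continuous in all their variables, and
\begin{equation}\label{data}
q^\pm\ge0,\qquad\int_\Omega(q^+-q^-)\,dx=0,\qquad 0\le\hat c,\,c_0\le1,\qquad c_0\in W^{2,\infty}(\R^2).
\end{equation}
These assumptions are in force throughout the paper.

\subsection{Notion of strong solution}
Norms are taken over $\Omega$ unless another set is indicated. The pressure is determined by $(c,\uu)$ up to a function of time, so we do not list it among the unknowns.

\begin{defi}\label{DF}
A periodic pair $(c,\uu)$ with $0\le c\le1$ is a strong solution on $[0,T]$ if
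\[
\partial_tc,\ \nabla^2c\in L^s(\Omega\times(0,T)),\qquad\uu\in L^\infty(0,T;W^{1,s}(\Omega))\qquad\text{for all }s<\infty,
\]
the functions $c$, $\nabla c$ and $\uu$ are H\"older continuous in $\R^2\times[0,T]$, $c(\cdot,0)=c_0$, and \eqref{problem}, \eqref{mean} hold almost everywhere for some $p$.
\end{defi}

The tensor \eqref{model} is not differentiable at $\xi=0$, which is why we do not ask for continuous second derivatives.

\subsection{Main results}

\begin{tho}\label{main}
Assume that one of the following holds:
\begin{itemize}
\item[i)] $q^+=q^-$ and $\g=0$, while $\M$ is arbitrary;
\item[ii)] $\M<9$, while $q^\pm$ and $\g$ are arbitrary.
\end{itemize}
Then for every $T>0$ there is exactly one strong solution on $[0,T]$.
\end{tho}

\begin{cor}\label{cor}
Let the data be given on the rectangle $\Omega$ only, with the regularity stated above and with $\nabla c_0\cdot\n=0$ on $\partial\Omega$. Let $\D$ be given by \eqref{model}, $\g=0$ and $\M<9$. Then for every $T>0$ the system \eqref{problem} with
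\begin{equation}\label{noflow}
\uu\cdot\n=0,\qquad\D(x,\uu)\nabla c\cdot\n=0\qquad\text{on }\partial\Omega
\end{equation}
has exactly one solution having in $\overline\Omega\times[0,T]$ the properties listed in Definition~\ref{DF}.
\end{cor}

Case i) is the rectilinear displacement used in studies of viscous fingering, see \cite{ZH}. In neither case is there a smallness condition on the initial concentration, the flow rates or the dispersion coefficients.

Global weak solutions of \eqref{problem} were constructed by Feng \cite{Feng} in the plane and by Chen and Ewing \cite{CE} in three dimensions. Wells given by measures are treated in \cite{FG,DT}, and the steady problem in \cite{Mik}. Feng also proved uniqueness among so-called semiclassical solutions, which have bounded gradients. When $\D$ is bounded, regular solutions are provided by the De Giorgi--Nash theorem, as we recall in Lemma~\ref{exist}. For the tensor \eqref{model} and a nonconstant viscosity their global existence has, to our knowledge, remained open, and error estimates for numerical schemes take such regularity as a hypothesis, see \cite{LS}. The closest result we know is due to Xu \cite{Xu}. It gives strong solutions for the planar groundwater model of \cite{CDL}, in which the viscosity is constant and the stream function therefore solves a Poisson equation. Theorem~\ref{main} does not settle the whole problem. Wells or buoyancy combined with $\M\ge9$, curved boundaries and the three dimensional case are not covered.

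Our plan comes from the work of Abbatiello, Bul\'\i\v{c}ek and Kaplick\'y \cite{ABK} on steady planar fluids with a concentration dependent power-law index. They truncate the unbounded, solution dependent coefficient at a level $A$ and regard it as a weight. On balls where the concentration is almost constant they use Poincar\'e inequalities for this weight, keeping track of $A$, and they conclude that the truncation is inactive for large $A$. We do the same with the weight $1+|\uu|$, using De Giorgi's iteration in place of hole filling.

Two facts that are available from the outset in \cite{ABK} are missing here. First, we have no $W^{1,2}$ bound for the weight that is uniform in time. We obtain its Poincar\'e inequality from the quasiconformal structure of Darcy's law, following the idea behind the strong $A_\infty$ weights of David and Semmes \cite{DS}. Second, the continuity of $c$ is not known in advance, and parabolic equations with time dependent weights need not obey the usual regularity theory, compare \cite{CS}. The main new step deals with this difficulty. The weight cannot degenerate quickly across scales on which $c$ is almost constant (Lemma~\ref{nondeg}). This suffices to run De Giorgi's iteration on a small set whose \emph{complement} carries an almost constant concentration (Lemma~\ref{DG}). As a consequence, the region around a near-minimum of $c$ in which $c$ is almost constant can be doubled repeatedly, with no loss (Lemma~\ref{spread}).

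\section{Approximate problem, existence of its solution and uniform weighted inequalities}

For $A>1$ let $T_A\xi:=\xi\min\{1,A/|\xi|\}$. We keep the first two equations in \eqref{problem} and the condition \eqref{mean}, and we replace the third equation by
\begin{equation}\label{problemA}
\phi\,\partial_tc+T_A\uu\cdot\nabla c-\Div\big(\D(x,T_A\uu)\nabla c\big)=(\hat c-c)\,q^+ .
\end{equation}
The theorem will follow once we find $A$ for which the solution satisfies
\begin{equation}\label{goal}
|\uu|\le A\qquad\text{in }\R^2\times[0,T].
\end{equation}
The letter $C$ denotes constants that depend only on the data, on $T$ and on the arguments displayed. They never depend on $A$.

\subsection{Darcy's law for a given concentration}
Fix $t\in[0,T]$ and a measurable periodic function $c$ with values in $[0,1]$. Put
\[
\lambda:=\frac{\kappa}{\mu(c)},\qquad\mathbf a^\perp:=(a_2,-a_1),\qquad\uu_0:=\nabla\Delta^{-1}(q^+-q^-),
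\]
where $\Delta^{-1}$ is the periodic inverse Laplacian. The field $\uu_0$ is Lipschitz in time with values in $W^{1,s}$ for every $s<\infty$. The first two equations in \eqref{problem} and \eqref{mean} say that $\uu=\uu_0+(\nabla\psi)^\perp$, where $\nabla\psi$ is periodic, $(\nabla\psi)^\perp$ has mean $\U(t)$, and
\[
\Div(\lambda^{-1}\nabla\psi)=\Div\big(\lambda^{-1}\uu_0-\g(c)\big)^\perp .
\]
This uniformly elliptic problem determines $\uu=\uu[c,t]$ uniquely. By Meyers' theorem \cite{Mey} there is $s_0>2$, independent of $c$, with
\begin{equation}\label{meyers}
\|\uu\|_{s_0}\le C .
\end{equation}
The Schauder and $W^{2,s}$ estimates \cite{GT} give, for $0<\beta<1$ and $s<\infty$,
\begin{equation}\label{schauder}
\|\uu\|_{\mathcal C^{0,\beta}}\le C\big(\beta,\|c\|_{\mathcal C^{0,\beta}}\big),\qquad\|\uu\|_{1,s}\le C\big(s,\|c\|_{1,\infty}\big).
\end{equation}
The energy estimate for the difference of two solutions gives
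\begin{equation}\label{stab}
\|\uu[c,t]-\uu[c',t']\|_2\le C\big\|(1+|\uu[c,t]|)(c-c')\big\|_2+C|t-t'| .
\end{equation}

\subsection{Solution of the approximate problem}

\begin{lem}\label{exist}
For every $A>1$ the approximate problem has a strong solution on $[0,T]$. It is unique on every interval $[0,T']$ with $T'\le T$.
\end{lem}

\begin{proof}
All bounds in this proof may depend on $A$. Given a continuous periodic $\tilde c$ with values in $[0,1]$, put $\uu(t):=\uu[\tilde c(t),t]$ and solve the linear equation \eqref{problemA} with initial value $c_0$. After division by $\phi$ it is a uniformly parabolic equation in divergence form with bounded coefficients. By the maximum principle and the De Giorgi--Nash theorem \cite[Chapter III]{LSU}, $0\le c\le1$ and $c$ is bounded in a H\"older space, independently of $\tilde c$. The map $\tilde c\mapsto c$ is continuous in the uniform norm, by \eqref{stab} and the uniqueness for the linear equation. Schauder's fixed point theorem thus gives a H\"older continuous weak solution.

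By \eqref{schauder}, \eqref{stab} and interpolation, $\uu$ is H\"older continuous in $(x,t)$. The Schauder estimates for equations in divergence form \cite[Chapter IV]{Lie} show that $\nabla c$ is H\"older continuous. Then $\uu\in L^\infty(0,T;W^{1,s})$ by \eqref{schauder}. Hence \eqref{problemA} can be written in nondivergence form, with continuous leading coefficients and a right-hand side in $L^s$. The $L^s$ theory \cite[Chapter IV]{LSU} gives $\partial_tc,\nabla^2c\in L^s$.

Let $e$ be the difference of two concentrations. By \eqref{stab}, the velocities differ in $L^2$ by at most a constant times $\|e\|_2$. Since the gradients of both concentrations are bounded, testing the equation for $e$ by $e$ gives $\frac d{dt}\int_\Omega\phi e^2\,dx\le L\|e\|_2^2$ for some $L$. So $e=0$.
\end{proof}

\subsection{The complex potential}
In the rest of this section $t$ is fixed, $c$ is any H\"older continuous periodic function with values in $[0,1]$, and $\uu=\uu[c,t]$. No constant depends on $t$ or $c$. We write
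\[
\omega:=1+|\uu|,\qquad\omega_B:=\fint_B\omega\,dx,
\]
and $mB$ denotes the ball concentric with $B$ whose radius is $m$ times larger.

Identify $\R^2$ with $\mathbb C$ and fix a point $x_0$. Put
\[
\lambda_0:=\frac{\kappa(x_0)}{\sqrt{\max\mu\,\min\mu}},\qquad\sigma:=\frac\lambda{\lambda_0},\qquad f:=-\lambda_0p+i\psi\in\mathcal C^1(\R^2).
\]
Darcy's law reads
\begin{equation}\label{CR}
(\nabla\operatorname{Im}f)^\perp=\sigma\nabla\operatorname{Re}f+\mathbf h,\qquad\mathbf h:=\lambda\g(c)-\uu_0,\qquad|\mathbf h|\le C .
\end{equation}
In particular $\omega/C\le1+|\nabla f|\le C\omega$. In complex notation \eqref{CR} becomes
\begin{equation}\label{beltrami}
\bar\partial f=b\,\partial f+h,\qquad b:=\frac{1-\sigma}{1+\sigma}\,\frac{\overline{\partial f}}{\partial f},\qquad h:=-\frac{h_1+ih_2}{1+\sigma},
\end{equation}
with $b:=0$ where $\partial f=0$. Where $1/K\le\sigma\le K$ we have $|b|\le\frac{K-1}{K+1}$. In case i) we choose $K$ so that this holds in the whole plane, and we put $r_0:=1$. In case ii) we fix $K\in(\sqrt\M,3)$ and choose $r_0\le1$ so that it holds in $B_{r_0}(x_0)$. This is possible because $\kappa$ is uniformly continuous. Neither $K$ nor $r_0$ depends on $x_0$.

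We use the following classical facts, see \cite[Chapters 3 and 5]{AIM}. Let $b$ be measurable with $|b|\le\frac{K-1}{K+1}$ in $\mathbb C$.
\begin{itemize}
\item[(Q1)] There is a $K$-quasiconformal homeomorphism $F$ of $\mathbb C$ with $\bar\partial F=b\,\partial F$. Every $W^{1,2}_{loc}$ solution of this equation in an open set $G$ has the form $\Phi\circ F$ with $\Phi$ holomorphic in $F(G)$.
\item[(Q2)] If $|x-x'|=\theta|x-x''|$, then
\[
|F(x)-F(x')|\le C(K)\max\{\theta^K,\theta^{1/K}\}\,|F(x)-F(x'')| .
\]
The $K$-quasiconformal homeomorphisms fixing $0$ and $1$ form a compact family under locally uniform convergence.
\item[(Q3)] There is $s=s(K)>2$ such that for each compactly supported $h\in L^s$ the equation $\bar\partial e=b\,\partial e+h$ has a solution with $\|\nabla e\|_{L^s(\mathbb C)}\le C(K)\|h\|_{L^s(\mathbb C)}$.
\end{itemize}
The next lemma is the only place where the hypothesis i) or ii) enters.

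\begin{lem}\label{poly}
For every $r\le r_0$ there are a $K$-quasiconformal homeomorphism $F$ of $\mathbb C$ and a complex polynomial $\Pi$ of degree at most two such that
\begin{equation}\label{approx}
|f-\Pi\circ F|\le Cr\qquad\text{in }B_r(x_0).
\end{equation}
\end{lem}

\begin{proof}
In case i) we have $h=0$, so $f=\Phi\circ F$ with $\Phi$ entire. We may assume that $f$ is not constant. Since $\nabla f$ is periodic, $f$ differs from a real linear map $L$ by a periodic function, and $\det L=\fint_\Omega\det\nabla f\,dx>0$. Hence $f$ is proper and has topological degree one. Therefore $\Phi$ is a polynomial of degree one. (For this univalence see also \cite{AN}.)

In case ii) we replace $b$ by zero outside $B_{r_0}(x_0)$ and take $F$ from (Q1). All balls below are centred at $x_0$. Let
\[
E(r):=\inf_\Pi\sup_{B_r}|f-\Pi\circ F| ,
\]
the infimum being taken over polynomials of degree at most two. By \eqref{meyers} and Morrey's inequality, $E(r_0)\le C$.

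Let $e$ be the solution from (Q3) for the right-hand side $h\chi_{B_r}$, normalized by $e(x_0)=0$. Then $|e|\le Cr$ in $B_r$, and $f-e=\Phi\circ F$ in $B_r$ with $\Phi$ holomorphic. Choose $\Pi$ with $|\Phi-\Pi|\le E(r)+Cr$ in $F(B_r)$. The set $F(B_r)$ contains the disc with centre $F(x_0)$ and radius $\rho:=\min_{\partial B_r}|F-F(x_0)|$. By (Q2), for $\gamma<1$ the set $F(B_{\gamma r})$ lies in the concentric disc of radius $C\gamma^{1/K}\rho$. We subtract from $\Phi-\Pi$ its second order Taylor polynomial at $F(x_0)$ and use Cauchy's estimates. For small $\gamma$ this gives
\[
E(\gamma r)\le C\gamma^{3/K}E(r)+Cr .
\]
As $K<3$, we can fix $\gamma$ with $C\gamma^{3/K}\le\gamma/2$. By iteration, $E(r)/r$ is bounded along the radii $\gamma^jr_0$. Since $E$ is monotone, it is bounded for all $r\le r_0$.
\end{proof}

\subsection{Uniform weighted inequalities}

\begin{lem}\label{curves}
Let $B=B_r(x_0)$ be any ball and $\Gamma\subset\overline B$ a rectifiable curve of diameter at least $r/4$. Then
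\begin{equation}\label{length}
\Big(\int_B\omega^2\,dx\Big)^{\frac12}\le C\int_\Gamma\omega\,ds .
\end{equation}
Moreover,
\begin{align}
\Big(\fint_{2B}\omega^2\,dx\Big)^{\frac12}&\le C\omega_B,\label{RH}\\
\frac1C\,r\omega_B\le r+\osc_{2B}f&\le Cr\omega_B\qquad\text{if }2r\le r_0 .\label{oscf}
\end{align}
\end{lem}

\begin{proof}
If $2r>r_0$, then \eqref{length} follows from \eqref{meyers}, periodicity and $\omega\ge1$. Let $2r\le r_0$. By \eqref{beltrami}, $|\nabla f|^2\le C(1+\det\nabla f)$. Multiplying by the square of a cut-off function and integrating the Jacobian by parts, we get
\begin{equation}\label{cacc}
\Big(\int_B\omega^2\,dx\Big)^{\frac12}\le C\Big(r+\osc_{2B}f\Big).
\end{equation}
Take $\Pi$ and $F$ from Lemma~\ref{poly} for the ball $2B$. There are three points on $\Gamma$ with mutual distances at least $r/8$. By (Q2), their images under $F$ have mutual distances comparable to the diameter of $F(2B)$. Lagrange interpolation at these images gives $\osc_{2B}\Pi\circ F\le C\osc_\Gamma\Pi\circ F$. Using \eqref{approx} twice, we obtain
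\begin{equation}\label{osccurve}
r+\osc_{2B}f\le C\Big(r+\osc_\Gamma f\Big)\le C\int_\Gamma\omega\,ds .
\end{equation}
This proves \eqref{length}.

Now let $\Gamma$ run through the horizontal segments that fill the square with centre $x_0$ and side $r$. Averaging \eqref{length}, written for the ball $2B$, gives \eqref{RH}. Averaging \eqref{osccurve} and recalling \eqref{cacc} gives \eqref{oscf}.
\end{proof}

By \eqref{RH}, $\omega$ is a doubling weight satisfying a reverse H\"older inequality on all balls. Such a weight belongs to $A_\infty$, see \cite{CF}. That is, for every $\theta\in(0,1)$,
\begin{equation}\label{Ainfty}
S\subset B,\quad|S|\ge\theta|B|\qquad\Longrightarrow\qquad\int_B\omega\,dx\le C(\theta)\int_S\omega\,dx .
\end{equation}

\begin{lem}[Weighted Poincar\'e inequality]\label{poinc}
Let $v\in\mathcal C^1(\overline{2B})$ and $\ell<\ell'$. Assume that both $\{v\le\ell\}$ and $\{v\ge\ell'\}$ meet $B$ in sets of measure at least $\theta|B|$. Then
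\begin{equation}\label{WP}
(\ell'-\ell)^2\,\omega_B\le C(\theta)\int_{2B\cap\{\ell<v<\ell'\}}\omega|\nabla v|^2\,dx .
\end{equation}
\end{lem}

\begin{proof}
By approximation in $\mathcal C^1$, with slightly moved levels, we may assume that $v$ is smooth in the plane. Let $r$ be the radius of $B$ and let $k\in(\ell,\ell')$ be a regular value of $v$. We claim that
\begin{equation}\label{perim}
r\omega_B\le C(\theta)\int_{2B\cap\{v=k\}}\omega\,ds .
\end{equation}
If a component of $\{v=k\}$ joins $\overline B$ to $\partial(2B)$, this follows from \eqref{length} for the ball $2B$.

Otherwise the components that meet $\overline B$ are finitely many Jordan curves $\Gamma_i\subset2B$. A generic segment in $B$ from a point of $\{v<k\}$ to a point of $\{v>k\}$ crosses $\{v=k\}$ an odd number of times. So one of its endpoints lies inside some $\Gamma_i$. It follows that the interiors of the curves $\Gamma_i$ cover one of the two sets $B\cap\{v\le\ell\}$ and $B\cap\{v\ge\ell'\}$. Call this set $S$. Each $\Gamma_i$ lies, together with its interior, in a ball $B_i$ of radius $2\operatorname{diam}\Gamma_i$. By \eqref{Ainfty}, H\"older's inequality and \eqref{length},
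\[
r\omega_B\le C(\theta)\Big(\int_S\omega^2\,dx\Big)^{\frac12}\le C(\theta)\sum_i\Big(\int_{B_i}\omega^2\,dx\Big)^{\frac12}\le C(\theta)\sum_i\int_{\Gamma_i}\omega\,ds .
\]
This proves \eqref{perim}. We integrate it over $k$, using Sard's theorem and the coarea formula. The Cauchy--Schwarz inequality and $\int_{2B}\omega\,dx\le Cr^2\omega_B$ then give \eqref{WP}.
\end{proof}

The doubling property allows $\omega_{B_\rho}$ to decay like a high power of $\rho$. We now show that the power stays below two as long as $c$ is almost constant in the mean.

\begin{lem}\label{nondeg}
There is $\eps_0\in(0,\frac14)$, depending only on the data, with the following property. Let $0<\rho\le R\le1$ and $a\in[0,1]$, and assume that
\[
\fint_{B_r(x_0)}|c-a|\,dx\le2\eps_0\qquad\text{for all }r\in[\rho,R].
\]
Then
\begin{equation}\label{decay}
\omega_{B_R(x_0)}\le C\Big(\frac R\rho\Big)^{\frac32}\omega_{B_\rho(x_0)} .
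\end{equation}
\end{lem}

\begin{proof}
We first claim that there are $\alpha\in(0,\frac12)$ and an integer $n\ge2$ such that, for balls centred at any point,
\begin{equation}\label{onestep}
r\le n^{-2},\quad\omega_{B_r}\ge n,\quad\fint_{B_{nr}}|c-a|\,dx\le n^{-3}\qquad\Longrightarrow\qquad\omega_{B_{\alpha r}}\ge\alpha^{\frac32}\omega_{B_r}.
\end{equation}
Fix $\alpha$ and suppose that \eqref{onestep} fails for every $n$, with a time, a concentration, a number $a$, a centre $x_n$ and a radius $r_n$ depending on $n$. With the corresponding potentials $f$ and weights $\omega$, put
\[
f_n(y):=\frac{f(x_n+r_ny)-f(x_n)}{r_n\,\omega_{B_{r_n}(x_n)}} .
\]
By \eqref{RH} and \eqref{oscf}, the maps $f_n$ are bounded in $W^{1,2}\cap L^\infty$ on every ball $B_m(0)$. By Lemma~\ref{poly},
\[
|f_n-\Pi_n\circ F_n|\le Cm/n\qquad\text{in }B_m(0),
\]
where $\Pi_n$ has degree at most two and we may assume that $F_n$ fixes $0$ and $1$. By (Q2), $F_n(B_m(0))$ contains a fixed disc, so the coefficients of $\Pi_n$ are bounded. Thus a subsequence of $f_n$ converges to some $f_\infty$, locally uniformly and weakly in $W^{1,2}_{loc}$. On every ball, $f_\infty$ is the composition of a homeomorphism with a polynomial of degree at most two. By \eqref{oscf},
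\begin{equation}\label{limitosc}
\osc_{B_2(0)}f_\infty\ge\frac1C,\qquad\osc_{B_\alpha(0)}f_\infty\le C\alpha^{\frac52},
\end{equation}
with $C$ independent of $\alpha$. In particular $f_\infty$ is not constant, and it takes each value at most twice.

Along a further subsequence, the rescaled coefficients $\sigma$ converge in $L^2_{loc}$ to a constant $\sigma_\infty\in[1/C,C]$. The rescaled terms $\mathbf h$ tend to zero uniformly. Passing to the limit in \eqref{CR}, we see that $\sigma_\infty\operatorname{Re}f_\infty+i\operatorname{Im}f_\infty$ is an entire function. It takes each value at most twice, so it is a polynomial of degree at most two. Hence
\[
\alpha^2\osc_{B_2(0)}f_\infty\le C\osc_{B_\alpha(0)}f_\infty .
\]
For small $\alpha$ this contradicts \eqref{limitosc}, and \eqref{onestep} is proved.

Put $\eps_0:=n^{-3}/2$. If $\rho\ge R/n^2$, then \eqref{decay} follows from the doubling property. Otherwise consider the radii $r_j:=\alpha^jR/n^2$ that are not smaller than $\rho$. Let $J$ be the first index with $\omega_{B_{r_J}}<n$, or the last index if there is no such one. Doubling and \eqref{onestep} give
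\[
\omega_{B_R}\le C\alpha^{-3J/2}\omega_{B_{r_J}}\le C(R/\rho)^{3/2}\omega_{B_{r_J}} .
\]
Finally $\omega_{B_{r_J}}\le C\omega_{B_\rho}$. In the first case this holds because $\omega\ge1$, and in the second by doubling.
\end{proof}

\section{Proof of the main theorem}

Let $A>\|\uu[c_0,0]\|_\infty$ and let $(c,\uu)$ be the solution from Lemma~\ref{exist}. Let $t_A\in(0,T]$ be the largest time such that $|\uu|\le A$ in $\R^2\times[0,t_A]$. Up to this time $(c,\uu)$ solves \eqref{problem}. We first prove local estimates for $c$. We then find cylinders, of a size independent of $A$, on which $c$ is almost constant. A uniform H\"older estimate and \eqref{goal} follow from this.

For $z_0=(x_0,t_0)$ we write $P_r(z_0):=B_r(x_0)\times(t_0-r^2,t_0]$. Let $r\le1/64$ and $P_{64r}(z_0)\subset\R^2\times[0,t_A]$. In the spirit of intrinsic scaling \cite{DiB}, the \emph{frame} $(z_0,r)$ consists of the variables and the weight
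\[
y:=\frac{x-x_0}r,\qquad\tau:=-\frac1{r^2}\int_t^{t_0}\omega_{B_r(x_0)}(t')\,dt',\qquad\tom:=\frac{\omega}{\omega_{B_r(x_0)}(t)} .
\]
In a frame, $B_R:=B_R(0)$ and $Q_R:=B_R\times(-R^2,0]$, and measures refer to the variables $(y,\tau)$. The set corresponding to $Q_R$ in the original variables is denoted by $Q_R(z_0,r)$. Since $\omega\ge1$ and $\omega_{B}\le4\omega_{2B}$,
\begin{equation}\label{incl}
Q_R(z_0,r)\subset P_{Rr}(z_0),\qquad Q_1(z_0,2r)\subset Q_4(z_0,r).
\end{equation}
The equation for $c$ becomes
\begin{equation}\label{scaled}
\phi\,\partial_\tau c-\Div(\tilde\D\nabla c)+\tilde\uu\cdot\nabla c=\tilde q,
\end{equation}
where $K_1\tom\,\mathbf I\le\tilde\D\le K_2\tom\,\mathbf I$, $|\tilde\uu|\le\tom$ and $|\tilde q|\le Cr^2$. At each time, \eqref{RH}, \eqref{WP} and \eqref{decay} hold for $\tom$, because they are invariant under this scaling. As $\tom_{B_1}=1$, there is $N>0$ depending only on the data such that
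\begin{equation}\label{normal}
\|\tom\|_{L^2(B_{64})}\le C,\qquad d^N\le C\tom_{B_d(y)}\qquad\text{for }y\in B_{16},\ 0<d\le16 .
\end{equation}
Below, $v$ stands for any function of the form $\pm c+\text{const}$.

\subsection{Auxiliary estimate}
The following inequality replaces the Sobolev embedding. It is stated in a frame, at a fixed time. Nothing is assumed about the oscillation of $c$ on the set where $v>\ell'$.

\begin{lem}\label{FK}
Let $0<d<R\le8$, $\ell<\ell'$ and $E:=B_R\cap\{v>\ell\}$. Assume that $|E|\le\eps_0|B_{d/2}|$, and that for some $a\in[0,1]$ we have $|c-a|\le\eps_0$ in $B_R\cap\{v\le\ell'\}$. Then
\[
\int_{B_{R-d}\cap\{v>\ell'\}}(1+\tom)\,dy\le\frac{C\,|E|^{1/4}}{d^N(\ell'-\ell)^2}\int_E\tom|\nabla v|^2\,dy .
\]
\end{lem}

\begin{proof}
Fix $y\in B_{R-d}$ with $v(y)>\ell'$. For $j\ge0$ put $\ell_j:=\ell'-2^{-j/4}(\ell'-\ell)$ and
\[
\rho_j:=\sup\big\{\rho\le d:\ |B_\rho(y)\cap\{v>\ell_j\}|\ge\eps_0|B_\rho|\big\}.
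\]
Then $\rho_0\le\min\{d/2,C|E|^{1/2}\}$. The sequence $\rho_j$ is nonincreasing. It has a positive limit, because $v>\ell'$ near $y$. Let $j$ be the first index with $\rho_{j+1}\ge\rho_j/2$, and put $\rho:=\rho_j$ and $B:=B_\rho(y)$. Then $\rho\le2^{-j}\rho_0$ and $2B\subset B_R$.

The set $\{v\le\ell_j\}$ has density $1-\eps_0$ in $B$, and the set $\{v>\ell_{j+1}\}$ has density at least $\eps_0/4$.  Lemma~\ref{poinc} gives
\begin{equation}\label{FK1}
(\ell'-\ell)^2\Big(\frac\rho{\rho_0}\Big)^{\frac12}\tom_B\le C(\ell_{j+1}-\ell_j)^2\,\tom_B\le C\int_{2B\cap E}\tom|\nabla v|^2\,dy .
\end{equation}
For $\rho'\in[\rho,d]$, the density of $\{v>\ell_j\}$ in $B_{\rho'}(y)$ is at most $\eps_0$. Hence the mean of $|c-a|$ over this ball is at most $2\eps_0$. Lemma~\ref{nondeg} and \eqref{normal} yield $d^N\rho^{3/2}\le C\tom_B$. By doubling and \eqref{FK1},
\[
\int_{10B}(1+\tom)\,dy\le C\rho^2(1+\tom_B)\le\frac{C\rho^{1/2}\tom_B}{d^N}\le\frac{C\,|E|^{1/4}}{d^N(\ell'-\ell)^2}\int_{2B\cap E}\tom|\nabla v|^2\,dy .
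\]
By Vitali's lemma, a disjoint subfamily of the balls $2B$ can be chosen so that the balls $10B$ cover $B_{R-d}\cap\{v>\ell'\}$. Summing over this subfamily completes the proof.
\end{proof}

\subsection{Local estimates of the concentration}
Both lemmas of this subsection are stated in a frame $(z_0,r)$.

\begin{lem}[De Giorgi lemma]\label{DG}
For $R\in(0,8]$ and $H\ge1$ there is $\nu=\nu(R,H)>0$, otherwise depending only on the data, with the following property. Let $k\in\R$, $\delta\ge r^2$ and $a\in[0,1]$. Assume that
\[
v\le k+H\delta\ \text{ in }Q_R,\qquad|c-a|\le\eps_0\ \text{ in }Q_R\cap\{v\le k+\delta\},
\]
and that $|Q_R\cap\{v>k\}|\le\nu$. Then $v\le k+\delta$ in $Q_{R/2}$.
\end{lem}

\begin{proof}
In this proof $C$ may depend on $R$ and $H$. Put
\[
R_j:=\frac R2(1+2^{-j}),\qquad k_j:=k+(1-2^{-j})\delta,\qquad Y_j:=\int_{Q_{R_j}\cap\{v>k_j\}}(1+\tom)\,dy\,d\tau .
\]
We test the equation for $v$ by $(v-k_j)_+\zeta^2$, where $\zeta$ is a cut-off function that equals one in $Q_{R_{j+1}}$ and vanishes on the parabolic boundary of $Q_{R_j}$. The drift is handled by Young's inequality and $|\tilde\uu|\le\tom$. Since $(v-k_j)_+\le H\delta$ and $|\tilde q|\le C\delta$, we get
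\begin{equation}\label{energy}
\sup_{-R_{j+1}^2<\tau\le0}\int_{B_{R_{j+1}}}(v-k_j)_+^2\,dy+\int_{Q_{R_{j+1}}}\tom|\nabla(v-k_j)_+|^2\,dy\,d\tau\le C4^j\delta^2Y_j .
\end{equation}
In particular, at each of these times $|B_{R_{j+1}}\cap\{v>k_{j+1}\}|\le C16^jY_j$.

Let $d:=R_{j+1}-R_{j+2}$. If $C16^jY_j\le\eps_0|B_{d/2}|$, we apply Lemma~\ref{FK} at each time in $B_{R_{j+1}}$, with $\ell=k_{j+1}$ and $\ell'=k_{j+2}$. Integrating in time and using \eqref{energy}, we obtain
\begin{equation}\label{rec}
Y_{j+2}\le C^{j+1}Y_j^{5/4}.
\end{equation}
In the opposite case $Y_j\ge64^{-j}/C$, and \eqref{rec} follows from $Y_{j+2}\le Y_j$. By \eqref{normal}, $Y_0\le C\nu^{1/2}$. For small $\nu$, \eqref{rec} therefore implies $Y_{2j}\to0$, which is the assertion.
\end{proof}

The next proof uses the logarithmic test function of Moser \cite{Mos}. The smallness of the oscillation is needed only in $Q_1$.

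\begin{lem}[Growth lemma]\label{growth}
For every $\nu'\in(0,1]$ there is $\vartheta=\vartheta(\nu')\in(0,\frac12]$, otherwise depending only on the data, with the following property. Let $L>0$ and assume that
\[
v\ge0\ \text{ in }Q_{64},\qquad|Q_8\cap\{v\ge L\}|\ge\nu',\qquad\osc_{Q_1}c\le\eps_0,\qquad r^2\le\vartheta L .
\]
Then $v\ge\vartheta L$ in $Q_\vartheta$.
\end{lem}

\begin{proof}
Put $R:=(\nu'/128\pi)^{1/2}<1$. The part of $Q_8$ with $\tau>-R^2$ has measure $\nu'/2$. So there is $\tau'\in(-64,-R^2]$ at which
\begin{equation}\label{slice}
|B_8\cap\{v\ge L\}|\ge\nu'/128 .
\end{equation}
For a small $h\in(0,1)$, to be fixed below, let
\[
\Lambda:=\log\frac{1+h}h,\qquad G:=\Big(\log\frac{1+h}{v/L+h}\Big)_+\in[0,\Lambda].
\]
We will take $\vartheta\le h$, so that $r^2\le hL$. As a function of $v$, $G$ is convex and satisfies $G''\ge(G')^2$ and $|G'|\le1/(hL)$. Hence, in the weak sense in $Q_{64}$,
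\[
\phi\,\partial_\tau G-\Div(\tilde\D\nabla G)+\tilde\uu\cdot\nabla G+\tilde\D\nabla G\cdot\nabla G\le C .
\]
We test this by $\zeta^2$, where $\zeta=\zeta(y)$ is one of the two fixed cut-off functions specified below. Young's inequality and \eqref{normal} give
\begin{equation}\label{logest}
\frac d{d\tau}\int\phi G\zeta^2\,dy+\frac{K_1}2\int\tom|\nabla G|^2\zeta^2\,dy\le C .
\end{equation}
Taking $\zeta=1$ in $B_{32}$ with support in $B_{64}$, we find
\begin{equation}\label{loggrad}
\int_{-64}^0\int_{B_{32}}\tom|\nabla G|^2\,dy\,d\tau\le C(1+\Lambda).
\end{equation}

Next take $0\le\zeta\le1$ with $\zeta=1$ in $B_8$ and support in $B_{16}$, and put $m_0:=\int\phi\zeta^2\,dy$. By \eqref{slice}, at time $\tau'$ we have $\int\phi G\zeta^2\,dy\le(1-4\xi)\Lambda m_0$ for some $\xi=\xi(\nu')\in(0,\frac14)$. If $\Lambda$ is large, \eqref{logest} gives $\int\phi G\zeta^2\,dy\le(1-3\xi)\Lambda m_0$ for all $\tau\in[\tau',0]$. By Chebyshev's inequality,
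\[
|B_{16}\cap\{G\le(1-2\xi)\Lambda\}|\ge\frac\xi C|B_{16}|\qquad\text{for all }\tau\in[\tau',0].
\]
Let $0<\theta<\xi/C$. Consider a time $\tau\in[\tau',0]$ at which $\{G\ge(1-\xi)\Lambda\}$ has density at least $\theta$ in $B_{16}$. We apply Lemma~\ref{poinc} to the logarithm defining $G$. By \eqref{normal},
\[
\xi^2\Lambda^2\le C(\theta)\int_{B_{32}}\tom|\nabla G|^2\,dy .
\]
By \eqref{loggrad}, the set of such times has measure at most $C(\theta,\nu')/\Lambda$. For large $\Lambda$, the inequality $v<hL$ implies $G\ge\Lambda-\log2\ge(1-\xi)\Lambda$. Consequently
\[
|Q_R\cap\{v<hL\}|\le C\theta+\frac{C(\theta,\nu')}\Lambda .
\]
We choose first $\theta$ and then $h$ so that the right-hand side is at most the number $\nu(R,2)$ from Lemma~\ref{DG}. Put $\vartheta:=\frac12\min\{h,R\}$ and apply Lemma~\ref{DG} to $-v$ with $k=-hL$, $\delta=hL/2$ and $H=2$. Its hypothesis on $|c-a|$ holds in all of $Q_R\subset Q_1$. We obtain $v\ge hL/2$ in $Q_{R/2}$.
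\end{proof}

\subsection{Cylinders with almost constant concentration}
From now on $\eps:=\eps_0/2$.

\begin{lem}[Key estimate]\label{spread}
There are $\eta\in(0,\eps)$ and $R_0\in(0,1]$, depending only on the data, with the following property. Let $R\le R_0$, $P_R(z_1)\subset\R^2\times[0,t_A]$ and $m\in[0,1]$. If
\[
c\ge m\ \text{ in }P_R(z_1)\qquad\text{and}\qquad c(z_1)\le m+\eta,
\]
then $c\le m+\eps$ in $Q_1(z_1,R/64)$.
\end{lem}

\begin{proof}
Let $\nu':=\min\{1,\nu(8,2/\eps)\}$ with $\nu$ from Lemma~\ref{DG}, and let $\vartheta:=\vartheta(\nu')$ be given by Lemma~\ref{growth}. Put $\eta:=\vartheta\eps/4$ and $R_0:=(\vartheta\eps/2)^{1/2}$.

Since $c$ is continuous and $\eta<\eps$, the inequality
\begin{equation}\label{flat}
c\le m+\eps\qquad\text{in }Q_1(z_1,r)
\end{equation}
holds for all sufficiently small $r$. It is therefore enough to show that \eqref{flat} for some $r\le R/128$ implies \eqref{flat} for $2r$.

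We work in the frame $(z_1,r)$. By \eqref{incl}, $c\ge m$ in $Q_{64}$, and by \eqref{flat}, $\osc_{Q_1}c\le\eps$. Suppose that $|Q_8\cap\{c>m+\eps/2\}|\ge\nu'$. Then Lemma~\ref{growth}, with $v=c-m$ and $L=\eps/2$, gives $c(z_1)\ge m+2\eta$. This contradicts the hypothesis. So the measure is less than $\nu'$, and Lemma~\ref{DG} applies in $Q_8$ with
\[
v=c,\qquad k=m+\frac\eps2,\qquad\delta=\frac\eps2,\qquad H=\frac2\eps,\qquad a=m .
\]
It yields $c\le m+\eps$ in $Q_4$. By \eqref{incl}, $Q_4(z_1,r)$ contains $Q_1(z_1,2r)$.
\end{proof}

\begin{lem}\label{small}
For every $t_*>0$ there is $R_1>0$, depending only on $t_*$ and the data, such that $R_1^2\le t_*$ and
\[
\osc_{P_{R_1}(z_0)}c\le\eps_0\qquad\text{for all }z_0\in\R^2\times[t_*,t_A].
\]
\end{lem}

\begin{proof}
Let $R\le\min\{R_0,\sqrt{t_*}\}$ and $m:=\inf_{P_R(z_0)}c$. Put $r:=\gamma R^{3/2}$, where $\gamma>0$ is a small constant depending only on the data. We claim that
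\begin{equation}\label{alt}
\text{either}\quad\inf_{P_r(z_0)}c\ge m+\eta\qquad\text{or}\qquad\osc_{P_r(z_0)}c\le\eps_0 .
\end{equation}
Suppose that $c(z_1)<m+\eta$ at some $z_1=(x_1,t_1)\in P_r(z_0)$. Since $P_{R/2}(z_1)\subset P_R(z_0)$, Lemma~\ref{spread} gives
\[
c\le m+\eps\quad\text{in }Q_1(z_1,\rho),\qquad\rho:=R/128 .
\]
We have to carry this information from time $t_1$ to time $t_0$, and we do so in the frame $((x_1,t_0),\rho)$. The cylinder $Q_1$ of this frame lies in $P_R(z_0)$, so $c\ge m$ there. Its part with $t\le t_1$ lies in $Q_1(z_1,\rho)$.

By \eqref{meyers}, $\omega_{B_\rho(x_1)}\le C/\rho$. Hence all times $t\in(t_0-r^2,t_0]$ satisfy $|\tau|\le Cr^2\rho^{-3}\le C\gamma^2$. It follows that
\[
|Q_1\cap\{c>m+\eps\}|\le C\gamma^2,
\]
and that for small $\gamma$ the cylinder $Q_{1/2}$ contains $P_r(z_0)$. We take $\gamma$ so small that also $C\gamma^2\le\nu(1,1/\eps)$. Lemma~\ref{DG}, with $v=c$, $k=m+\eps$, $\delta=\eps$, $H=1/\eps$ and $a=m$, gives $c\le m+2\eps$ in $Q_{1/2}$. This proves \eqref{alt}.

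We start from $R=\min\{R_0,\sqrt{t_*}\}$ and iterate the map $R\mapsto\gamma R^{3/2}$. Since $0\le c\le1$, the first alternative in \eqref{alt} can occur at most $1/\eta$ times. So the radius obtained after $\lfloor1/\eta\rfloor+1$ steps has the required property.
\end{proof}

\subsection{Proof of the main theorem}
Fix $A_0:=\|\uu[c_0,0]\|_\infty+2$ and put $t_*:=t_{A_0}>0$. Let $A>A_0$. On $[0,t_*]$, the solution for the level $A_0$ also solves the approximate problem for the level $A$. By uniqueness the two solutions coincide there. Hence $t_A\ge t_*$ and $|\uu|\le A_0$ on $[0,t_*]$. In what follows, constants may depend on $t_*$.

\medskip
\noindent\textbf{Step 1: Uniform H\"older estimate.}
Let $z_0\in\R^2\times[t_*,t_A]$ and put
\[
O(r):=\osc_{Q_{64}(z_0,r)}c\qquad\text{for }r\le R_1/64 .
\]
By Lemma~\ref{small} and \eqref{incl}, $O(r)\le\eps_0$. Assume $O(r)>0$. In the frame $(z_0,r)$, one of the two functions $c-\inf_{Q_{64}}c$ and $\sup_{Q_{64}}c-c$ is at least $L:=O(r)/2$ on half of $Q_8$. Let $\vartheta:=\vartheta(1)$. Either $r^2>\vartheta L$, or Lemma~\ref{growth} applies. In all cases
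\begin{equation}\label{oscdecay}
\osc_{Q_\vartheta(z_0,r)}c\le\Big(1-\frac\vartheta2\Big)O(r)+\frac2\vartheta r^2 .
\end{equation}

To iterate this we need the cylinders to be nested. By Lemmas~\ref{small} and~\ref{nondeg}, for $\alpha\in(0,1)$ and $t\in(t_0-R_1^2,t_0]$,
\[
\omega_{B_r(x_0)}(t)\le C\alpha^{-3/2}\omega_{B_{\alpha r}(x_0)}(t).
\]
So every time $t$ occurring in $Q_{64}(z_0,\alpha r)$ satisfies
\[
\int_t^{t_0}\omega_{B_r(x_0)}\,dt'\le C\alpha^{-3/2}(64\alpha r)^2\le C\alpha^{1/2}r^2 .
\]
Thus $Q_{64}(z_0,\alpha r)\subset Q_\vartheta(z_0,r)$ for a fixed small $\alpha$, and \eqref{oscdecay} gives
\[
O(\alpha r)\le\Big(1-\frac\vartheta2\Big)O(r)+Cr^2 .
\]
By iteration, $O(\alpha^jR_1/64)\le C\alpha^{j\beta}$ for some $\beta\in(0,1)$. Since $Q_{64}(z_0,r)$ contains $B_{64r}(x_0)\times\{t_0\}$, we conclude that
\begin{equation}\label{holder}
\|c(\cdot,t)\|_{\mathcal C^{0,\beta}}\le C\qquad\text{for all }t\in[t_*,t_A],
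\end{equation}
with $\beta$ and $C$ independent of $A$.

\medskip
\noindent\textbf{Step 2: Choice of $A$.}
By \eqref{holder} and \eqref{schauder}, there is $C_*\ge A_0$, independent of $A$, such that $|\uu|\le C_*$ in $\R^2\times[0,t_A]$. Take $A:=C_*+1$. Since $\uu$ is continuous, the maximality of $t_A$ forces $t_A=T$. Hence \eqref{goal} holds, and $(c,\uu)$ is a strong solution of \eqref{problem}.

Any two strong solutions have bounded velocities. They therefore solve the same approximate problem when $A$ is large, and they coincide by Lemma~\ref{exist}. Theorem~\ref{main} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Extend $\phi$, $\kappa$, $q^\pm$, $\hat c$ and $c_0$ by even reflections to functions with periods $2l_1$ and $2l_2$, and put $\U:=0$. The extended data satisfy our assumptions. For $c_0$ this uses $\nabla c_0\cdot\n=0$. Let $(c,\uu)$ be the solution given by Theorem~\ref{main}~ii).

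The system with the tensor \eqref{model} is invariant under the reflections in the sides of $\Omega$, and by uniqueness so is the solution. Hence $\uu\cdot\n=0$ and $\nabla c\cdot\n=0$ on $\partial\Omega$. Where $\uu\cdot\n=0$, the vector $\D(x,\uu)\n$ is a positive multiple of $\n$. So these two conditions are equivalent to \eqref{noflow}. Conversely, any solution in $\Omega$ with the stated regularity extends by reflection to a periodic strong solution with $\U=0$. This proves uniqueness.
\end{proof}

\end{document}
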